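\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hext}{H_{\rm ext}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Large deviations of conserved charges in quantum ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice spins or fermions with an arbitrary translation-invariant, finite-range interaction that conserves a charge. We prove that, in every ground state, a macroscopic deviation of the charge in a cube of side $L$ has probability at most $\exp(-cL^{d+1})$. For almost every chemical potential we also obtain a Gaussian bound on smaller deviations. No integrability, positivity or spectral gap is assumed, so the results cover the Hubbard model and frustrated magnets. The proof combines a time-dependent exponential tilt with an estimate of the energy cost of a slowly varying field.
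\end{abstract}

\maketitle

\section{Setting and results}

At high temperature, the probability that a cube of side $L$ holds an atypical density of particles is exponentially small in the volume $L^d$ \cite{NR,LR}. Exactly solvable chains show that ground states behave differently: an interval is empty with probability about $\ee^{-cL^2}$ \cite{Wid,KMST,KLNS}. The explanation of Abanov and Korepin \cite{AK,Aba} is that conserved particles need time to leave, so the interval stays depleted for an imaginary time of order $L$. This reasoning is not specific to one dimension or to solvable models. It predicts the rate $\ee^{-cL^{d+1}}$ for macroscopic charge fluctuations in general, as has been argued in detail in \cite{Shape}. We prove that the predicted upper bound holds for every translation-invariant, finite-range Hamiltonian with a conserved charge.

The closest earlier work is that of Crawford, Ng and Starr \cite{CNS}. They obtained upper and lower bounds of the predicted order for emptiness formation in the spin-$\frac12$ XXZ model, using random loops and reflection positivity. These tools are not available for doped fermions or frustrated magnets. For general Hamiltonians, the tail estimates that we know of, such as those of \cite{AKL} for the local energy, do not go beyond volume order. Our method is an imaginary-time version of the exponential weights of Agmon and Combes--Thomas \cite{Agm,CT}. The treatment of the tilted Hamiltonian follows Koma and Tasaki \cite{KT}, whose tilt does not depend on time. Moving weights were used in real time by Faupin, Lemm and Sigal \cite{FLS} to bound the speed of macroscopic particle transport.

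We now describe the systems. Each site of $\ZZ^d$ carries a Hilbert space of finite dimension $D$, which is either a spin space or the Fock space of finitely many fermionic modes. In the second case all operators below are even. In both cases, for finite sets $S\subset\Lambda$, we can write $\cH_\Lambda=\cH_S\otimes\cH_{\Lambda\setminus S}$ so that operators supported in $S$ act on the first factor, and operators supported in $\Lambda\setminus S$ act on the second.

Fix an integer $R\geq1$ and let $N_x=x+\{-R,\dots,R\}^d$. The \emph{charge} $q_x$ is a Hermitian operator supported at $x$, with $\|q_x\|\leq1$. The \emph{interaction} $\Phi_x$ is a Hermitian operator supported in $N_x$, with $\|\Phi_x\|\leq J$; it includes the chemical potential. We assume that $q_x$ and $\Phi_x$ are the translates of $q_0$ and $\Phi_0$, and that for some integer $m\geq0$,
\begin{equation}\label{cons}
\Bigl[\Phi_x,\sum_{y\in N_x}P(y)q_y\Bigr]=0
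\qquad\text{for all real polynomials $P$ of degree at most $m$.}
\end{equation}
The main case is $m=0$, which is conservation of charge. It holds for the Hubbard model, with $q_x$ half the particle number, and for XXZ models with finite-range couplings of any signs, with $q_x$ a multiple of $S^3_x$. Other periodic lattices are included by treating a unit cell as a site. The case $m=1$ describes systems that also conserve the dipole moment.

For a finite set $S$ let
\[
Q_S=\sum_{x\in S}q_x,\qquad H_S=\sum_{x:\,N_x\subset S}\Phi_x,
\]
and let $E_S(\mu)$ be the lowest eigenvalue of $H_S-\mu Q_S$. Throughout, $B=\{1,\dots,L\}^d$. The energy density and the zero-temperature pressure are
\[
e(\mu)=\lim_{L\to\infty}L^{-d}E_B(\mu),\qquad p(\mu)=e(0)-e(\mu).
\]
The function $p$ is convex and $1$-Lipschitz, and $p(0)=0$. Its one-sided derivatives $\rho_\pm=p'(0\pm)$ are the extreme ground state densities. They coincide except at a first-order transition.

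The cube $B$ may be part of any finite system $\Lambda$ that contains all the sets $N_x$ meeting $B$. The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{x:\,N_x\cap B\neq\emptyset}\Phi_x+\Hext,
\end{equation}
where $\Hext$ is an arbitrary Hermitian operator supported in $\Lambda\setminus B$. This allows large boxes and tori with any boundary conditions. For $\beta<\infty$ we put $\langle A\rangle_\beta=\Tr A\,\ee^{-\beta H}/\Tr\ee^{-\beta H}$. For $\beta=\infty$ we put $\langle A\rangle_\infty=\langle\psi,A\psi\rangle$, where $\psi$ is any normalized ground state of $H$. The operators $q_x$ commute, and $\PP_\beta$ denotes their joint distribution in the state $\langle\cdot\rangle_\beta$.

The constants in our two theorems do not depend on $L$, $\beta$, $\Lambda$, $\Hext$ or $\psi$, so the bounds pass to infinite-volume limits. The first theorem concerns deviations of the order of the volume.

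\begin{theorem}\label{thm macro}
Assume \eqref{cons}. For every $\eps>0$ there exist $c,\beta_0,L_0>0$ such that, for all $L\geq L_0$ and $\beta_0\leq\beta\leq\infty$,
\[
\PP_\beta\Bigl(\dist\bigl(L^{-d}Q_B,[\rho_-,\rho_+]\bigr)\geq\eps\Bigr)
\leq2\exp\bigl(-c\,L^d\min\{\beta,L^{m+1}\}\bigr).
\]
The bound for $\beta=\infty$ remains true when $\psi$ is any normalized combination of eigenvectors of $H$ with energies at most $cL^d$ above the lowest one.
\end{theorem}

For example, in a ground state of the Hubbard model with $\rho_->0$, a large cube is empty with probability at most $\ee^{-cL^{d+1}}$. This holds in every dimension and for every value of the coupling, whatever the phase may be.

Let us discuss sharpness. Every possible value of $Q_B$ has probability at least $D^{-L^d}\ee^{-2\beta J(L+2R)^d}$, as we check at the end of Section \ref{sec proofs}. So for $\beta_0\leq\beta\leq L^{m+1}$ the theorem gives the correct order of the exponent in \emph{every} model. For $\beta=\infty$ and $m=0$, the order $L^{d+1}$ is attained by the XXZ model \cite{CNS}, and by a stack of free-fermion chains \cite{Wid}. A ground state lower bound cannot hold in general, since the probability may vanish when $H$ commutes with all the $q_x$. We prove no such lower bound, and we do not identify the constant $c$.

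The second theorem deals with smaller deviations. It assumes that the compressibility is finite, in the sense that there exist $\rho\in\RR$ and $\chi>0$ with
\begin{equation}\label{compr}
p(\mu)\leq\rho\mu+\chi\mu^2\qquad\text{for all }\mu\in\RR.
\end{equation}
Then $\rho_-=\rho_+=\rho$. The function $e$ is Lipschitz and concave, so it has a second-order expansion at almost every point. Hence, for any interaction, \eqref{compr} holds for $\Phi_x-\mu_0q_x$ for Lebesgue-almost every $\mu_0$.

\begin{theorem}\label{thm meso}
Assume \eqref{cons} with $m=0$, and \eqref{compr}. There exist $C,c>0$ such that, for all $L$ and all $n$ with $CL^{d-1/2}\leq n\leq2L^d$,
\[
\PP_\infty\bigl(|Q_B-\rho L^d|\geq n\bigr)
\leq2\exp\Bigl(-\frac{c\,n^2}{L^{d-1}\log(4L^d/n)}\Bigr).
\]
\end{theorem}

The tails are thus Gaussian, with a variance proportional to the surface of the cube up to a logarithm. For $d=1$ the exponent has the form found by Dyson \cite{Dys} for the ideal Fermi gas, logarithm included; see \cite{HV} for a rigorous large deviation principle in that case.

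Section \ref{sec tilt} reduces the problem to an estimate of the free energy in a field. In Section \ref{sec proofs} we carry out this estimate and deduce both theorems.

\section{Tilting in imaginary time}
\label{sec tilt}

The Laplace transform of the charges can be bounded by removing the tilt gradually in imaginary time. Theorem \ref{thm tilt} gives the cost of doing so.

Let $T$ be finite, with $0<T\leq\beta/2$. A \emph{tilt} is a family of continuous, piecewise $C^1$, nonincreasing functions $k_x:[0,T]\to[0,\infty)$, such that $k_x(T)=0$ for all $x$ and $k_x\equiv0$ for $x\notin B$. Its rate of decrease $v_x(t)=-\dot k_x(t)\geq0$ plays the role of an external field. We write
\[
K(t)=\sum_xk_x(t)q_x,\qquad V(t)=\sum_xv_x(t)q_x.
\]
The spatial variation of the tilt is measured by
\[
\delta_x(t)=\min_P\sum_{y\in N_x}|k_y(t)-P(y)|,
\]
where the minimum is over real polynomials of degree at most $m$. Notice that $\delta_x=0$ unless $N_x$ meets $B$.

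For a Hermitian operator $A$, let $F(A)=-\beta^{-1}\log\Tr\ee^{-\beta A}$ be its free energy. For $\beta=\infty$, let $F(A)$ be the lowest eigenvalue of $A$. We use three standard properties: $F$ is concave; $|F(A+A')-F(A)|\leq\|A'\|$; and the free energy of a sum of operators acting on different tensor factors is the sum of their free energies on these factors.

When $\beta=\infty$, we allow $\psi$ to be any normalized combination of eigenvectors of $H$ with eigenvalues at most $F(H)+\Delta$, where $\Delta\geq0$. When $\beta<\infty$ we set $\Delta=0$.

\begin{theorem}\label{thm tilt}
Consider a tilt such that $\delta_x(t)\leq1$ for all $x$ and $t$. Then $\langle\ee^{2K(0)}\rangle_\beta\leq\ee^{2I}$, where
\begin{equation}\label{action}
I=\int_0^T\Bigl[F(H)-F\bigl(H-V(t)\bigr)+3J\sum_x\delta_x(t)^2+\Delta\Bigr]\dd t.
\end{equation}
\end{theorem}

We shall use the theorem in the following form.

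\begin{corollary}\label{cor tail}
Under the same assumption, for all $\rho,s\in\RR$,
\[
\PP_\beta\Bigl(\sum_xk_x(0)(q_x-\rho)\geq s\Bigr)\leq\ee^{-2(s-I_\rho)},
\qquad\text{where }I_\rho=I-\rho\int_0^T\sum_xv_x(t)\,\dd t.
\]
\end{corollary}

\begin{proof}
We have $k_x(0)=\int_0^Tv_x(t)\,\dd t$. The claim follows from Markov's inequality for $\ee^{2K(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tilt}]
Write $\re A=\frac12(A+A^*)$ and $\im A=\frac1{2\ii}(A-A^*)$. We first show that, for $K=K(t)$,
\begin{equation}\label{conj}
\bigl\|\re(\ee^KH\ee^{-K})-H\bigr\|\leq3J\sum_x\delta_x(t)^2.
\end{equation}
The operator $\Hext$ commutes with $K$. Given $x$, let $P$ attain the minimum in the definition of $\delta_x$, and let $A=\sum_{y\in N_x}(k_y-P(y))q_y$. Then $\|A\|\leq\delta_x$. By \eqref{cons}, $K-A$ commutes with $\Phi_x$, and it also commutes with $A$. Hence $\ee^K\Phi_x\ee^{-K}=\ee^A\Phi_x\ee^{-A}$. The odd orders in $A$ cancel in the real part, so that
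\[
\bigl\|\re(\ee^A\Phi_x\ee^{-A})-\Phi_x\bigr\|
=\Bigl\|\sum_{j\geq1}\frac{\ad_A^{2j}(\Phi_x)}{(2j)!}\Bigr\|
\leq J(\cosh2\delta_x-1)\leq3J\delta_x^2.
\]
The last step uses $\delta_x\leq1$. Summing over $x$ gives \eqref{conj}.

Now let $U(s)=\ee^{K(T-s)}\ee^{-sH}$ for $0\leq s\leq T$. Then $U(0)=1$ and $U(T)=\ee^{K(0)}\ee^{-TH}$. The operators $K(t)$ commute with one another, so
\[
U'(s)=-G(T-s)U(s),\qquad\text{where }G(t)=\ee^{K(t)}H\ee^{-K(t)}-V(t).
\]
The function $G$ is piecewise continuous. By the Trotter formula, $U(T)$ is the limit as $N\to\infty$ of the ordered product
\[
\prod_{j=0}^{N-1}\ee^{-h\re G(jh)}\,\ee^{-\ii h\im G(jh)},\qquad h=T/N.
\]
Let $\|\cdot\|_r$ denote the Schatten norm. For Hermitian $A$ and $0<h\leq\beta$ we have $\|\ee^{-hA}\|_{\beta/h}=\ee^{-hF(A)}$; for $\beta=\infty$ the norm is the operator norm. The factors that involve $\im G$ are unitary. H\"older's inequality for Schatten norms \cite{Bha} therefore gives
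\begin{equation}\label{holder}
\|U(T)\|_{\beta/T}\leq\exp\Bigl(-\int_0^TF\bigl(\re G(t)\bigr)\dd t\Bigr)
\leq\ee^{I-TF(H)-T\Delta}.
\end{equation}
The second inequality holds because $F(\re G)\geq F(H-V)-3J\sum_x\delta_x^2$, by \eqref{conj}.

If $\beta=\infty$, then
\[
\langle\ee^{2K(0)}\rangle_\infty^{1/2}=\|U(T)\ee^{TH}\psi\|\leq\|U(T)\|_\infty\,\ee^{T(F(H)+\Delta)}\leq\ee^I.
\]
If $\beta<\infty$, another use of H\"older's inequality yields
\[
\bigl(\Tr\ee^{2K(0)}\ee^{-\beta H}\bigr)^{1/2}
=\bigl\|U(T)\ee^{-(\beta/2-T)H}\bigr\|_2
\leq\|U(T)\|_{\beta/T}\,\ee^{-(\beta/2-T)F(H)}.
\]
By \eqref{holder} this is at most $\ee^I\ee^{-\beta F(H)/2}=\ee^I(\Tr\ee^{-\beta H})^{1/2}$.
\end{proof}

The two main terms in \eqref{action} explain the exponent $d+1$. A small field $v$ acting on $B$ for a time $T$ produces a tilt of height $vT$. The gradient of this tilt is of order $vT/L$, so the last sum remains small per site until $T$ is comparable to $L$. During all that time we gain a fixed amount per site, provided that the field lowers the free energy by little more than $\rho_+v$ per site. It remains to prove this for inhomogeneous fields, uniformly in $\Hext$.

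\section{Proofs}
\label{sec proofs}

For a finite set $S\subset\ZZ^d$, let $\partial S$ be the set of all $x$ such that $N_x$ meets both $S$ and its complement. We start from a standard fact about surface energies. We need it for sets of arbitrary shape, so we include the proof.

\begin{lemma}\label{lem set}
The limit that defines $e(\mu)$ exists, and for every finite $S$ and every $\mu\in\RR$,
\[
\bigl|E_S(\mu)-e(\mu)|S|\bigr|\leq3J|\partial S|.
\]
\end{lemma}

\begin{proof}
Embed $S$ in a large torus of side $N$, with Hamiltonian $\sum_x(\Phi_x-\mu q_x)$. Let $N^de_N$ be its lowest eigenvalue, and let $\omega$ be the normalized trace on the corresponding eigenspace. The state $\omega$ is translation invariant, so $\omega(\Phi_x-\mu q_x)=e_N$ for all $x$. Consequently $u=\omega(H_S-\mu Q_S)$ satisfies
\[
\bigl|u-e_N|S|\bigr|\leq J|\partial S|.
\]
Clearly $E_S(\mu)\leq u$. Let $E'$ be the lowest eigenvalue of the part of the Hamiltonian that is supported in the complement of $S$. The terms that couple $S$ to its complement have total norm at most $J|\partial S|$. Evaluating the Hamiltonian in $\omega$, and then in a product of two ground states, we get
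\[
u+E'-J|\partial S|\leq N^de_N\leq E_S(\mu)+E'+J|\partial S|.
\]
Thus $u\leq E_S(\mu)+2J|\partial S|$, and $|E_S(\mu)-e_N|S||\leq3J|\partial S|$ for all large $N$. Taking $S$ to be a large cube shows that $e_N$ and $L^{-d}E_B(\mu)$ converge to a common limit. The lemma follows on letting $N\to\infty$.
\end{proof}

The next lemma bounds the effect of an inhomogeneous field in terms of the homogeneous pressure. The idea is to write the field as an average of fields that are constant on its level sets. We use the notation $\osc_xv=\max_{N_x}v-\min_{N_x}v$.

\begin{lemma}\label{lem field}
Let $M>0$, let $v:\ZZ^d\to[0,M]$ vanish outside $B$, and let $V=\sum_xv_xq_x$. Then
\[
F(H)-F(H-V)\leq\frac{p(M)+\beta^{-1}\log D}{M}\sum_xv_x+\frac{8J}{M}\sum_x\osc_xv.
\]
\end{lemma}

\begin{proof}
Let $S\subset B$. By \eqref{ham} we have $H=H_S+H'+\sum_{x\in\partial S}\Phi_x$, where $H'$ is supported in $\Lambda\setminus S$. Removing the last sum changes the free energy by at most $J|\partial S|$. Once it is removed, the contribution of $H'$ is the same with and without a field in $S$. The free energy of $H_S-\mu Q_S$ on $\cH_S$ lies between $E_S(\mu)-\beta^{-1}|S|\log D$ and $E_S(\mu)$. Using Lemma \ref{lem set} twice, we obtain
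\begin{equation}\label{one set}
\begin{split}
F(H)-F(H-MQ_S)&\leq E_S(0)-E_S(M)+\beta^{-1}|S|\log D+2J|\partial S|\\
&\leq\bigl(p(M)+\beta^{-1}\log D\bigr)|S|+8J|\partial S|.
\end{split}
\end{equation}
Now let $S_s=\{x:v_x>s\}$ for $0\leq s\leq M$. Then $V=M^{-1}\int_0^MMQ_{S_s}\,\dd s$, and the concavity of $F$ gives
\[
F(H-V)\geq\frac1M\int_0^MF(H-MQ_{S_s})\,\dd s.
\]
We insert \eqref{one set} and conclude with the identities
\begin{equation}\label{coarea}
\int_0^M|S_s|\,\dd s=\sum_xv_x,\qquad\int_0^M|\partial S_s|\,\dd s=\sum_x\osc_xv.\qedhere
\end{equation}
\end{proof}

Inserting Lemma \ref{lem field} into \eqref{action}, we arrive at the bound from which both theorems follow. If $M=M(t)$ is positive and $M(t)\geq\max_xv_x(t)$, then
\begin{equation}\label{key}
I_\rho\leq\int_0^T\Bigl[\Bigl(\frac{p(M)+\beta^{-1}\log D}{M}-\rho\Bigr)\sum_xv_x
+\frac{8J}{M}\sum_x\osc_xv+3J\sum_x\delta_x^2+\Delta\Bigr]\dd t.
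\end{equation}
It suffices to treat upward deviations. Indeed, replacing $q_x$ by $-q_x$ preserves our assumptions and changes $[\rho_-,\rho_+]$ into $[-\rho_+,-\rho_-]$. We also note that $|q_x-\rho|\leq2$ for $\rho\in[\rho_-,\rho_+]$.

\begin{proof}[Proof of Theorem \ref{thm macro}]
Choose $M>0$, and then $\beta_0$, such that
\[
\frac{p(M)}M\leq\rho_++\frac\eps8,\qquad\frac{\log D}{\beta_0M}\leq\frac\eps8.
\]
Let $f:\RR^d\to[0,1]$ be smooth, with compact support in $(0,1)^d$ and $\int f\geq1-\eps/16$. Put $f_x=f(x/L)$. For large $L$ we have $\sum_{x\in B}(1-f_x)\leq\eps L^d/8$. We use the tilt
\[
k_x(t)=M(T-t)f_x,\qquad T=\min\{\beta/2,\ \tau L^{m+1}\},
\]
where $\tau>0$ will be chosen shortly. The field is $v_x=Mf_x$.

We show that each of the three last terms in the integrand of \eqref{key} can be made at most $M\eps L^d/8$. Let $C_f$ denote constants that depend only on $f,d,R,m$.
\begin{itemize}
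\item We have $M^{-1}\sum_x\osc_xv\leq C_fL^{d-1}$, so the claim holds for the second term when $L$ is large.
\item By Taylor's theorem, $\delta_x(t)\leq C_fMTL^{-m-1}\leq C_fM\tau$. At most $(2R+1)^dL^d$ of the $\delta_x$ are nonzero. We fix $\tau$ so small that $\delta_x\leq1$ and $3J\sum_x\delta_x^2\leq M\eps L^d/8$.
\item We assume that $\Delta\leq M\eps L^d/8$.
\end{itemize}
With $\rho=\rho_+$, the first term in the integrand is at most $M\eps L^d/4$. Therefore $I_{\rho_+}\leq\frac58MT\eps L^d$.

On the event $Q_B\geq(\rho_++\eps)L^d$ we have
\[
\sum_xk_x(0)(q_x-\rho_+)\geq MT\Bigl(Q_B-\rho_+L^d-2\sum_{x\in B}(1-f_x)\Bigr)\geq\tfrac34MT\eps L^d.
\]
By Corollary \ref{cor tail}, this event has probability at most $\exp(-\frac14MT\eps L^d)$. Since $T\geq\min\{\frac12,\tau\}\min\{\beta,L^{m+1}\}$, the theorem follows.
\end{proof}

For smaller deviations the tilt must approximate the indicator of $B$ more closely. We start with a thin boundary layer and let it widen at unit speed. Each doubling of the width then has the same cost, and this produces the logarithm.

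\begin{proof}[Proof of Theorem \ref{thm meso}]
Here $\beta=\infty$ and $\Delta=0$. We write $C'$ for constants that depend only on $d,R,J,\chi$. Let $r_x$ be the distance from $x$ to $\ZZ^d\setminus B$ in the maximum norm. For each integer $j\geq1$, the set $\{x:r_x\geq j\}$ is a cube or is empty, and at most $2dL^{d-1}$ sites have $r_x=j$.

Let $1\leq\ell\leq L$ and $0<\lambda\leq c_0\ell$, where $c_0=1/(R|N_0|)$. Take $T=L$ and
\[
k_x(t)=\lambda\min\{1,a(t)r_x\},\qquad a(t)=\frac1{\ell+t}-\frac1{\ell+L}.
\]
Write $w=\ell+t$, so that $a=(L-t)/(w(\ell+L))\leq1/w$. We claim that
\begin{equation}\label{layer}
a(t)r_x<1\quad\text{implies}\quad r_x\leq4w.
\end{equation}
If $t\leq L/2$, this holds because $a\geq1/(4w)$. If $t\geq L/2$, it holds because $r_x\leq L\leq2w$.

Apart from finitely many times, the field equals $v_x=\lambda r_x/w^2$ when $ar_x<1$, and it vanishes otherwise. By \eqref{layer} we have $v_x\leq4\lambda/w$, and $v$ is supported in the layer $W=\{x\in B:r_x\leq4w\}$, which has at most $8dwL^{d-1}$ sites. Each level set of $v$ is a difference of two cubes contained in $B$, so its boundary has at most $C'L^{d-1}$ sites. Together with \eqref{coarea}, this gives
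\begin{equation}\label{field bounds}
\sum_xv_x\leq C'\lambda L^{d-1},\qquad\sum_x\osc_xv\leq C'\lambda L^{d-1}/w.
\end{equation}
Next, $r$ is $1$-Lipschitz, so $\delta_x\leq R|N_0|\lambda a\leq\lambda/(c_0w)\leq1$. If $N_x$ does not meet $W$, then it lies either outside $B$ or inside $B\setminus W$. In both cases the tilt is constant on $N_x$, and $\delta_x=0$. Hence
\begin{equation}\label{grad bound}
\sum_x\delta_x^2\leq C'\lambda^2L^{d-1}/w.
\end{equation}

We apply \eqref{key} with $M=4\lambda/w+w^{-1/2}$. By \eqref{compr} we have $p(M)/M-\rho\leq\chi M$. Using \eqref{field bounds} and \eqref{grad bound}, we see that the integrand is at most
\[
C'L^{d-1}\Bigl(\lambda M+\frac\lambda{wM}+\frac{\lambda^2}w\Bigr)
\leq C'L^{d-1}\Bigl(\frac{\lambda^2}w+\frac\lambda{\sqrt w}\Bigr).
\]
Integrating over $0\leq t\leq L$, we get
\begin{equation}\label{meso action}
I_\rho\leq C_1\bigl(\lambda^2L^{d-1}\log(1+L/\ell)+\lambda L^{d-1/2}\bigr),
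\end{equation}
for a constant $C_1$ that we may take larger than $8d/(c_0\log2)$.

Now suppose that $4C_1L^{d-1/2}\leq n\leq2L^d$, and choose
\[
\ell=\frac n{32dL^{d-1}},\qquad\lambda=\frac n{4C_1L^{d-1}\log(1+L/\ell)}.
\]
Then $1\leq\ell\leq L$, and $\lambda\leq8d\ell/(C_1\log2)\leq c_0\ell$, as required. By \eqref{meso action} we have $I_\rho\leq\lambda n/2$.

Since $a(0)\geq1/(2\ell)$, we have $k_x(0)=\lambda$ at all but at most $4d\ell L^{d-1}$ sites of $B$. On the event $Q_B-\rho L^d\geq n$ it follows that
\[
\sum_xk_x(0)(q_x-\rho)\geq\lambda(n-8d\ell L^{d-1})=\tfrac34\lambda n.
\]
By Corollary \ref{cor tail}, this event has probability at most $\ee^{-\lambda n/2}$. Finally, $4L^d/n\geq2$, so that $\log(1+L/\ell)=\log(1+32dL^d/n)\leq C'\log(4L^d/n)$. This gives the stated bound.
\end{proof}

It remains to check the lower bound that was stated after Theorem \ref{thm macro}. Let $\beta<\infty$ and let $\Pi$ be a nonzero spectral projection of $Q_B$. We have $\|H-\Hext\|\leq b$, where $b=J(L+2R)^d$. The projection $\Pi$ commutes with $\Hext$, so its range has an orthonormal basis of eigenvectors of $\Hext$. Applying Jensen's inequality to each basis vector, we find
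\[
\Tr\Pi\,\ee^{-\beta H}\geq\ee^{-\beta b}\Tr\Pi\,\ee^{-\beta\Hext}
\geq\ee^{-\beta b}D^{-L^d}\Tr\ee^{-\beta\Hext}
\geq\ee^{-2\beta b}D^{-L^d}\Tr\ee^{-\beta H}.
\]

\subsection*{Remark}
The condition $n\geq CL^{d-1/2}$ in Theorem \ref{thm meso} comes only from the boundary term in Lemma \ref{lem field}. Suppose that a model satisfies
\[
F(H)-F(H-V)\leq\rho\sum_xv_x+\chi\sum_xv_x^2
\]
for all real fields $v$ supported in $B$. We can then use this inequality in place of the lemma. The field in the last proof has $\sum_xv_x^2\leq C'\lambda^2L^{d-1}/w$, so the second term of \eqref{meso action} disappears. The conclusion of Theorem \ref{thm meso} then holds for $32dL^{d-1}\leq n\leq2L^d$. We do not know whether \eqref{compr} alone is enough for this.

{
\renewcommand{\refname}{\small References}
}

\end{document}
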